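\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{Remark}[definition]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\end{Remark}}
\numberwithin{equation}{section}

\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tens}{\otimes}
\newcommand{\algt}{\otimes_{\mathrm{alg}}}
\newcommand{\M}[1]{\mathrm{M}(#1)}
\newcommand{\Mor}[2]{\mathrm{Mor}(#1,#2)}
\newcommand{\Mm}{\mathscr{M}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\Pp}{\mathscr{P}}
\newcommand{\AP}{\mathbb{AP}}
\newcommand{\ub}{\overline{u}}
\newcommand{\proof}{\noindent{\sc Proof.~}}
\newcommand{\qed}{\hfill{\sc Q.E.D.}\medskip}

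\begin{document}

\title{Bohr compactification of discrete quantum groups\\ by triangularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of So\l{}tan's theorem that the matrix elements of
finite dimensional unitary representations of a discrete quantum group span a
dense subspace of a compact quantum group, its Bohr compactification. The
conjugate of such a representation is shown to be unitary by putting its blocks
in triangular form. This replaces both the canonical Kac quotient and the
separate treatment of the unimodular case.
\end{abstract}

\section{Introduction}

Discrete quantum groups were introduced by P.~Podle\'s and S.L.~Woronowicz
\cite{pw} as duals of compact quantum groups, and axiomatized by A.~Van Daele
\cite{dqg}. Their Bohr compactification is due to P.M.~So\l{}tan. The main
theorem of \cite{src} says that the closed linear span $\AP$ of matrix elements
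of \emph{all} finite dimensional unitary representations of a discrete quantum
group is a compact quantum group, and that it has the expected universal
property (\cite[Theorems 3.7 and 3.10]{src}). The difficulty is to show that
$\AP$ is closed under adjoints. The conjugate $\ub=(u_{kl}^*)$ of a unitary
representation $u=(u_{kl})$ is obtained from $u$ by the coinverse, which may be
unbounded, so it is not clear that $\ub$ is even similar to a unitary
representation.

The proof in \cite{src} first settles the unimodular case, using the algebraic
compactification of \cite{cdqg}. It then forms the canonical Kac quotient of the
universal dual (an idea of S.~Vaes), constructs a tracial Haar state on it,
dualizes the quotient map, and transports the unimodular result along the dual
morphism. The construction in \cite{qbc} applies to all quantum semigroups, but
it admits only \emph{admissible} representations, those whose transpose has a
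bounded inverse. The difficulty then reappears as the statement that finite
dimensional unitary representations of discrete quantum groups are admissible.
This is obtained in \cite[Section 4.3]{qbc}, and more directly by M.~Daws in
\cite[Section 6.4]{daws}, both times through the Kac quotient. B.~Das, M.~Daws
and P.~Salmi \cite{dds} characterized admissibility by means of the scaling
group and proved it for unimodular locally compact quantum groups.

Our aim is to remove the reduction to the unimodular case. The algebra of a
discrete quantum group is a sum of matrix algebras, so $\ub$ is a family of
complex square matrices. Each of them has all its eigenvalues on the unit
circle, because an antihomomorphism, bounded or not, cannot enlarge the
spectrum. Each has the Hilbert--Schmidt norm of a unitary matrix, because its
entries are those of a unitary matrix, conjugated and rearranged. A matrix with
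these two properties is unitary. The argument needs no Haar weight, modular
matrix, scaling group or unitary coinverse, and no auxiliary quantum group.

Both ingredients are old. The fact about matrices is the case of equality in
I.~Schur's inequality for eigenvalues \cite{schur}. The antihomomorphism is the
one used in \cite[Remark 2.3(2)]{qbc} (cf.~\cite[Section 2]{free}) to invert
transposes of representations of \emph{compact} quantum groups. Traces of
unitarity relations also appear in \cite[Section 7]{src}, where they are
compared with the modular matrix $Q$ in the study of $A_u(Q)$. Our contribution
is to apply the antihomomorphism to $u-\lambda I$ rather than to $u$ alone, and
to combine the result with Schur's observation. The other steps are standard, and
we write them out in full.

The paper is arranged as follows. Section \ref{defs} fixes notation and verifies
the two properties of the coinverse that we need. So\l{}tan's theorems are
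stated in Section \ref{statements}. Section \ref{conj} contains the argument just
described, and Section \ref{proofs} deduces the theorems from it. Section
\ref{bounded} is a supplement, on which nothing earlier depends. It shows that
the second description of $\AP$, given in \cite{src} for unimodular quantum
groups, holds for all discrete quantum groups.

\section{Definitions and notation}\label{defs}

Tensor products of $\cst$-algebras are minimal, $\M{A}$ is the multiplier
algebra of $A$, and $\Mor{B}{A}$ is the set of non degenerate $*$-homomorphisms
$B\to\M{A}$. Units are denoted by $I$. No separability is assumed.

A \emph{compact quantum group} is a unital $\cst$-algebra $B$ with a
coassociative unital $*$-homomorphism $\Delta_B\colon B\to B\tens B$ such that
$\Delta_B(B)(I\tens B)$ and $(B\tens I)\Delta_B(B)$ are linearly dense in
$B\tens B$. We use the following textbook facts (\cite{cqg,mvd,nt}). The matrix
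elements of finite dimensional unitary representations span a dense Hopf
$*$-subalgebra of $B$. Those of a complete family of inequivalent irreducible
representations form a basis of it. Its coinverse is bijective and sends
$w_{kl}$ to $w_{lk}^*$ for each unitary representation $w$. The square of the
coinverse is the identity if and only if the Haar state is a trace, and in that
case the quantum group is said to be of \emph{Kac type}.

Throughout the paper $(A,\Delta)$ is a \emph{$\cst$-algebraic discrete quantum
group}, that is, the dual of a compact quantum group $(D,\Delta_D)$ in the sense
of \cite[Section 3]{pw}. We recall what this means. Let $\Dd$ be the Hopf
$*$-algebra of $(D,\Delta_D)$, with counit $\varepsilon$ and coinverse $S$, and
let $w^\alpha\in M_{n_\alpha}(\Dd)$ be a complete family of inequivalent
irreducible unitary representations. Put
\[
\Mm=\prod_\alpha M_{n_\alpha},
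\]
the $*$-algebra of all families $x=(x_\alpha)$, bounded or not. The bounded
families form $\M{A}$, and those vanishing at infinity form $A$. The formula
$(\id\tens x)w^\alpha=x_\alpha$ identifies $\Mm$ with the space of all linear
functionals on $\Dd$. In the same way elements of $\M{A\tens A}$ are functionals
on $\Dd\algt\Dd$. The product and unit of $\Mm$ and the comultiplication of
$\M{A}$ are then\footnote{Some authors put $\Delta(x)(a\tens b)=x(ab)$. With that
convention one reverses all products in $\Dd$ below and writes $S$ for $S^{-1}$.}
\[
xy=(x\tens y)\circ\Delta_D,\qquad I=\varepsilon,\qquad
\Delta(x)(a\tens b)=x(ba).
\]
The counit and coinverse are defined on the whole of $\Mm$ by
\[
e(x)=x(I),\qquad\kappa(x)=x\circ S^{-1}.
\]
Since $S^{-1}$ preserves $\varepsilon$ and reverses the comultiplication of
$\Dd$, the linear map $\kappa\colon\Mm\to\Mm$ satisfies
\begin{equation}\label{anti}
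\kappa(I)=I,\qquad\kappa(xy)=\kappa(y)\kappa(x).
\end{equation}

An element $u$ of $M_N(\Mm)=\prod_\alpha M_N(M_{n_\alpha})$ is a family of
complex square matrices $u_\alpha$ of size $Nn_\alpha$, which we call its
\emph{blocks}. A finite dimensional \emph{unitary representation} of
$(A,\Delta)$ is a unitary $u=(u_{kl})\in M_N(\M{A})$ such that
\begin{equation}\label{rep}
\Delta(u_{kl})=\sum_pu_{kp}\tens u_{pl}.
\end{equation}
The next lemma is the usual formula for the inverse of a representation.

\begin{lemma}\label{inverse}
Let $u\in M_N(\M{A})$ satisfy \eqref{rep}. Then $u$ is invertible in $M_N(\Mm)$
if and only if $e(u_{kl})=\delta_{kl}$ for all $k,l$, and in that case
$\kappa(u_{kl})=(u^{-1})_{kl}$. In particular $\kappa(u_{kl})=u_{lk}^*$ when $u$
is unitary.
\end{lemma}

\proof
Equation \eqref{rep} says that $u_{kl}(ba)=\sum_pu_{kp}(a)u_{pl}(b)$ for
$a,b\in\Dd$. Let $E=(e(u_{kl}))$. Taking $a=I$ gives $u=Eu$, so $E=I$ if $u$ is
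invertible. If $E=I$ then, in Sweedler notation,
\[
\Bigl(\sum_p\kappa(u_{kp})u_{pl}\Bigr)(b)
=u_{kl}\bigl(b_{(2)}S^{-1}(b_{(1)})\bigr)=\varepsilon(b)\delta_{kl}.
\]
So $(\kappa(u_{kl}))$ is a left inverse of $u$. It is the inverse because the
blocks are square matrices.
\qed

\section{Quantum Bohr compactification}\label{statements}

\begin{definition}[{\cite[Definition 3.6]{src}}]\label{DefAP}
Let $\Pp\subset\M{A}$ be the linear span of matrix elements of all finite
dimensional unitary representations of $(A,\Delta)$. Its norm closure $\AP$ is
the\/ {\em space of almost periodic elements}. The inclusion $\AP\to\M{A}$ is
denoted by $\chi$.
\end{definition}

The following are \cite[Theorems 3.7 and 3.10]{src}. We have added to the first
the Kac property from \cite[Corollary 6.1]{src}.

\begin{theorem}\label{main}
For every $\cst$-algebraic discrete quantum group $(A,\Delta)$:
\begin{itemize}
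\item[{\rm (1)}] $\AP$ is a unital $\cst$-subalgebra of\/ $\M{A}$;
\item[{\rm (2)}] $\Delta(\AP)\subset\AP\tens\AP$ and $(\AP,\Delta)$ is a compact
quantum group;
\item[{\rm (3)}] this compact quantum group is of Kac type.
\end{itemize}
\end{theorem}

\begin{theorem}\label{univ}
Suppose that $(B,\Delta_B)$ is a compact quantum group and that
$\Phi\in\Mor{B}{A}$ satisfies $\Delta\circ\Phi=(\Phi\tens\Phi)\circ\Delta_B$.
Then $\Phi=\chi\circ\overline{\Phi}$ for exactly one morphism of compact quantum
groups $\overline{\Phi}\in\Mor{B}{\AP}$.
\end{theorem}

Both proofs are in Section \ref{proofs}.

\section{Conjugate of a unitary representation}\label{conj}

\begin{proposition}\label{key}
If $u=(u_{kl})\in M_N(\M{A})$ is a unitary representation of $(A,\Delta)$, then
so is $\ub=(u_{kl}^*)$.
\end{proposition}

\proof
As $\Delta$ preserves adjoints, $\ub$ satisfies \eqref{rep}. It remains to show
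that each block $\ub_\alpha$ is unitary. By \eqref{anti} the linear map
\begin{equation}\label{K}
K\colon M_N(\Mm)\longrightarrow M_N(\Mm),\qquad K(x)_{kl}=\kappa(x_{lk}),
\end{equation}
is unital and antimultiplicative, so it takes invertible elements to invertible
elements. By Lemma \ref{inverse}, $K(u)=\ub$. If $|\lambda|\neq1$ then
$u-\lambda I$ is invertible, and hence so is $\ub-\lambda I=K(u-\lambda I)$. Thus
all eigenvalues of $\ub_\alpha$ have modulus one.

Let $d=Nn_\alpha$. The $d^2$ scalar entries of $\ub_\alpha$ are, in a different
order, the complex conjugates of the entries of the unitary matrix $u_\alpha$.
The squares of their moduli therefore add up to $d$. Bring $\ub_\alpha$ to
triangular form by a unitary change of basis, which does not affect this sum. The
diagonal entries are the eigenvalues, so they alone contribute $d$. All other
entries must vanish, and $\ub_\alpha$ is unitary.
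\qed

\begin{remark}
Neither half of the argument suffices by itself. The flip
$\sum_{k,l}e_{kl}\tens e_{lk}\in M_N(M_N)$ is unitary, while its conjugate, which
has the same Hilbert--Schmidt norm, has rank one. For the compact quantum group
$S_qU(2)$ with $0<q<1$, the conjugate of the fundamental representation has its
spectrum in the unit circle and is not unitary. A discrete quantum group has both
a coinverse and finite dimensional blocks.
\end{remark}

\section{Proofs}\label{proofs}

\paragraph{Proof of Theorem \ref{main}.}
Below, $u$ and $v$ are arbitrary finite dimensional unitary representations of
$(A,\Delta)$.

{\sc Ad (1).} The unit is a one dimensional unitary representation. The products
$u_{kl}v_{rs}$ are the matrix elements of the unitary representation
$u_{13}v_{23}$. The adjoints $u_{kl}^*$ lie in $\Pp$ by Proposition \ref{key}.
Hence $\Pp$ is a unital $*$-algebra and its closure is a unital $\cst$-algebra.

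{\sc Ad (2).} By \eqref{rep} we have $\Delta(\Pp)\subset\Pp\algt\Pp$. So $\Delta$
restricts to a coassociative unital $*$-homomorphism $\AP\to\AP\tens\AP$.
Unitarity of $u$ gives, for every $y\in\Pp$,
\[
\sum_p\Delta(u_{kp})(I\tens u_{lp}^*y)=u_{kl}\tens y,\qquad
\sum_p(yu_{pk}^*\tens I)\Delta(u_{pl})=y\tens u_{kl}.
\]
Thus the spans of $\Delta(\AP)(I\tens\AP)$ and $(\AP\tens I)\Delta(\AP)$ both
contain $\Pp\algt\Pp$, which is dense in $\AP\tens\AP$.

{\sc Ad (3).} The quantum groups $(\AP,\Delta)$ and $(A,\Delta)$ have the same
finite dimensional unitary representations, so the Hopf $*$-algebra of
$(\AP,\Delta)$ is $\Pp$. Its coinverse sends $u_{kl}$ to $u_{lk}^*$ because $u$
is unitary, and sends $u_{lk}^*$ back to $u_{kl}$ because $\ub$ is unitary. Its
square is therefore the identity.
\qed

\paragraph{Proof of Theorem \ref{univ}.}
Here we keep the argument of \cite{src}. The unital $*$-homomorphism $\Phi$,
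applied entrywise, turns finite dimensional unitary representations of
$(B,\Delta_B)$ into unitary representations of $(A,\Delta)$. It therefore maps a
dense subspace of $B$ into $\Pp$, and all of $B$ into $\AP$. The corestriction of
$\Phi$ to $\AP$ intertwines the comultiplications, and it is the only map
$\overline{\Phi}$ with $\chi\circ\overline{\Phi}=\Phi$.
\qed

\section{Bounded almost periodic elements}\label{bounded}

The proof of the main theorem is now complete. For unimodular $(A,\Delta)$,
\cite[Definition 3.1 and Theorem 3.5]{src} also describe $\AP$ as the closure of
the set of bounded $x$ for which $\Delta(x)$ is a finite sum of elementary
tensors. For general $(A,\Delta)$, \cite[Remark 6.2]{src} asks in addition that
$\kappa(x)$ and $\kappa(x^*)$ be bounded. Such descriptions, and the removal of
such extra hypotheses, are studied in \cite{daws}. To cover this part of
\cite{src} too, we show that the map \eqref{K} yields the description with no
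extra hypothesis.

\begin{theorem}\label{periodic}
For every $\cst$-algebraic discrete quantum group $(A,\Delta)$,
\[
\Pp=\bigl\{x\in\M{A}:\:\Delta(x)\in\Mm\algt\Mm\bigr\}.
\]
\end{theorem}

We first unitarize bounded representations, adapting the classical extremal
ellipsoid argument (cf.~\cite{john}). Finite dimension is essential. See
\cite{ky} for bounded representations of discrete quantum groups that cannot be
unitarized, and for the unitarity of non degenerate contractive ones.

\begin{proposition}\label{similar}
Let $v\in M_N(\M{A})$ satisfy \eqref{rep} and $e(v_{kl})=\delta_{kl}$. Then
$(P^{1/2}\tens I)v(P^{-1/2}\tens I)$ is a unitary representation for some
positive definite $P\in M_N$.
\end{proposition}

\proof
Let $\rho,\sigma$ range over the non zero, non degenerate, finite dimensional
$*$-representations of the $\cst$-algebra $A$. Up to unitary equivalence these
are the finite direct sums of the maps $x\mapsto x_\alpha$. Write $n_\rho$ for
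the dimension of $\rho$, and put $v_\rho=(\id\tens\rho)v$ and
$\rho\sigma=(\rho\tens\sigma)\circ\Delta$. By \eqref{rep},
\begin{equation}\label{prod}
v_{\rho\sigma}=(v_\rho)_{12}(v_\sigma)_{13}.
\end{equation}

We claim that $|\det v_\rho|=1$. The transpose $v^\top=(v_{lk})$ is bounded, and
Lemma \ref{inverse} gives $v^{-1}=K(v^\top)$ in $M_N(\Mm)$. As $K$ does not
enlarge spectra, the eigenvalues of each $v_\alpha^{-1}$ have modulus at most
$\|v^\top\|$. So the moduli of all eigenvalues of $v_\rho$ lie between
$\|v^\top\|^{-1}$ and $\|v\|$, and so does their geometric mean
$g(\rho)=|\det v_\rho|^{1/(Nn_\rho)}$. By \eqref{prod},
$g(\rho\sigma)=g(\rho)g(\sigma)$. All positive powers of $g(\rho)$ thus obey the
same bounds, which forces $g(\rho)=1$.

With $\tr$ the normalized trace on $M_{n_\rho}$, define
\[
T_\rho\colon M_N\longrightarrow M_N,\qquad
T_\rho(X)=(\id\tens\tr)\bigl(v_\rho^*(X\tens I)v_\rho\bigr).
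\]
By \eqref{prod}, $T_\sigma\circ T_\rho=T_{\rho\sigma}$. Hence the closed convex
hull $\mathcal{C}$ of all the matrices $T_\rho(I)$ is invariant under every
$T_\sigma$. It consists of positive matrices of norm at most $\|v\|^2$, and it
contains $I=T_e(I)$. The determinant therefore attains its maximum on
$\mathcal{C}$ at a positive definite matrix $P$. The maximizer is unique, since
$\log\det$ is strictly concave on positive definite matrices.

Fix $\rho$ and let $R=T_\rho(P)\in\mathcal{C}$. As $v_\rho$ is invertible, $R$ is
positive definite, and so is
\[
Y=(R^{-1/2}\tens I)\,v_\rho^*(P\tens I)v_\rho\,(R^{-1/2}\tens I).
\]
The eigenvalues of $Y$ have arithmetic mean $1$, because $(\id\tens\tr)Y=I$.
Their product is $(\det P/\det R)^{n_\rho}\geq1$. The inequality between the
arithmetic and geometric means gives $Y=I$. Then $\det R=\det P$, so $R=P$ and
$v_\rho^*(P\tens I)v_\rho=P\tens I$. Every block of
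$(P^{1/2}\tens I)v(P^{-1/2}\tens I)$ is thus unitary, and \eqref{rep} is
preserved under conjugation by a scalar matrix.
\qed

\paragraph{Proof of Theorem \ref{periodic}.}
The inclusion of $\Pp$ in the right hand side follows from \eqref{rep}. For the
converse, note that evaluation at $b\in\Dd$ involves only finitely many blocks,
so it is a continuous functional on $A$. For $y\in\M{A}$ the translates
$y(b\,\cdot)$ and $y(\cdot\,b)$ are slices of $\Delta(y)$ by this functional, and
so belong to $\M{A}$.

Let $x\in\M{A}$ be non zero with $\Delta(x)\in\Mm\algt\Mm$. Then
$V=\{x(b\,\cdot):\:b\in\Dd\}$ is a finite dimensional subspace of $\M{A}$. It
contains $x$ and is invariant under the maps $y\mapsto y(b\,\cdot)$. Choose a
basis $x_1,\ldots,x_N$ of $V$ and $a_1,\ldots,a_N\in\Dd$ with
$x_l(a_k)=\delta_{kl}$. Put $v_{kl}=x_l(\cdot\,a_k)\in\M{A}$, so that
$e(v_{kl})=\delta_{kl}$. Expanding $x_l(b\,\cdot)$ in the basis gives
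\[
x_l(ba)=\sum_px_p(a)v_{pl}(b)\qquad(a,b\in\Dd).
\]
Replacing $a$ by $aa_k$ shows that $v$ satisfies \eqref{rep}, so all $v_{pl}$ lie
in $\Pp$ by Proposition \ref{similar}. Taking $a=I$ shows that each $x_l$, and
hence $x$, is a linear combination of them.
\qed

\end{document}
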